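# Crossroad Areas in the Even Synchronization Tongues of the Forced Piecewise Linear Van der Pol Oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sinusoidally forced Van der Pol oscillator with a three-segment characteristic is treated analytically for a large nonlinearity parameter $\mu$. It is proved that every even tongue $(1:2m)$, for $m$ up to a constant times $\mu^2$, contains a crossroad area, complete period doubling cascades and frequency-locked chaotic attractors. The location of these structures is found explicitly, and the return map near it is reduced to the two-parameter cubic map with an error bound uniform in $m$. When the product of the amplitude and the frequency of the force is bounded, the frequency range obtained has the best possible order.

The driven Van der Pol oscillator is one of the oldest sources of problems about chaos. Irregular transitions between subharmonics were heard in 1927 [1]. Cartwright and Littlewood [2] found complicated recurrent solutions, and Levinson [3] constructed them for a piecewise linear equation. Levi [4] described the symbolic dynamics of a related model, and Haiduc [5] proved that the cubic equation has horseshoes. These chaotic sets do not attract. Chaotic attractors were obtained by Guckenheimer, Wechselberger and Young [6] for a class of relaxation oscillators, with a modified Van der Pol equation as the example.

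The fine structure of the synchronization tongues is known mainly from computation and measurement. Period doublings and *crossroad areas* [7] were computed for the cubic equation in [8,9]. Mchedlova and Krasichkov [10] built a piecewise linear circuit and found both phenomena, by experiment and simulation, in its tongues $(1:2)$ and $(1:4)$. I know of no proof that either oscillator has a crossroad area.

In this paper such a proof is given for the equations of [10] with large nonlinearity, in all even tongues up to order $\mu^2$ at once. Three earlier ideas are used. The return map has critical points where the slow flow touches the line on which the jumps land [6,11]. Canards, which are motions along the repelling branch, supply strong expansion [12,13]. Strong expansion following a cubic tangency can be rescaled to a cubic map, as in homoclinic theory [14,15]. The new steps are the construction of a closed oscillation that joins a cubic tangency to a canard in every even tongue, and the uniform control of its perturbation.

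***Circuit and model.*** The equations of [10] are

$$\dot x=-Gx-\varepsilon y-\varepsilon f(x)+A_0\cos\Omega\tau,\qquad \dot y=x/\varepsilon. \tag{1}$$

Here $f$ is odd and continuous, with slope $-1$ for $|x|<1$ and slope $k$ for $|x|>1$. Put

$$\mu=\varepsilon-G,\quad \kappa=\frac{k\varepsilon+G}{\varepsilon-G},\quad b=A_0\Omega,\quad h=\frac{\Omega}{\mu},\quad t=\Omega\tau+\frac\pi2 .$$

Then (1) becomes

$$hx''+d(x)x'+\frac{x-p}{h\mu^2}=0,\qquad p=b\cos t, \tag{2}$$

where $d=-1$ in the middle zone $|x|<1$ and $d=\kappa$ in the two outer zones. The number $\kappa$ depends only on the resistances, and is about $9.8$ in [10]. The number $\mu$ is proportional to $\sqrt{C/L}$, so it can be increased without changing the nonlinear element.

Throughout, $\kappa>1$ is fixed. An *oscillation* consists of one stay in each outer zone. The tongue $(1:n)$ is the set of parameters for which a periodic solution makes one oscillation in $n$ periods of the force. Its doublings are written $(1:n)_2$, $(1:n)_4$, and so on. A *crossroad area* is a cusp of a fold curve, inside which two stable sheets of periodic solutions coexist, together with two distinct flip curves, one on each sheet, which cross in the parameter plane.

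***Analytical results.*** Let

$$X=1+2/\kappa,\qquad \theta=\arccos(1/X),\qquad c=\cos\theta,\qquad s=\sin\theta .$$

For an integer $m\ge1$, let $r_m$ be the unique positive root of

$$e^{-r(2\pi m-\theta)}=c+sr. \tag{3}$$

**Theorem 1.** For every $N>0$ there is $\eta_0>0$ such that the following holds whenever $1\le m\le\eta_0\mu^2$. There are a window in the plane $(A_0,\Omega)$, with analytic coordinates $|M_1|,|M_2|<N$, and analytic coordinates $(u,v)$ on a piece of the section $x=1$, $x'<0$. A trajectory starting at $|u|,|v|<N$ makes one oscillation in $2m$ periods of the force and returns according to

$$\bar u=M_1+M_2u+u^3+R(u,v,M_1,M_2),\qquad \bar v=u. \tag{4}$$

The function $R$ is holomorphic and is $O(m/\mu^2)$ in the complex polydisc of radius $N$. The window lies at

$$A_0\Omega=X+O\!\left(\frac{m+\ln\mu}{\mu^2}\right),\qquad \Omega=\frac{1+O(\mu^{-2}\ln\mu)}{\kappa\mu r_m}. \tag{5}$$

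Here and in the proof, the constants implied by $O$, $\gtrsim$ and $\asymp$ depend only on $\kappa$ and $N$.

**Theorem 2.** There is $\eta_1>0$ such that every tongue $(1:2m)$ with $1\le m\le\eta_1\mu^2$ contains:

(a) a crossroad area of the regime $(1:2m)_2$, whose flip curves lead to stable regimes $(1:2m)_4$;

(b) arcs along which a stable regime $(1:2m)$ undergoes an infinite period doubling cascade with the Feigenbaum ratio $4.669\ldots$;

(c) on each of these arcs, a set of positive length on which the return map has a physical SRB measure with a positive Lyapunov exponent. The mean frequency of these chaotic oscillations is exactly $\Omega/2m$.

By (5), these cascades occur at frequencies from order $1/\mu$ up to order $\mu$. The upper order cannot be raised while $A_0\Omega$ stays bounded.

**Theorem 3.** For every $b_0$ there is $C_0$ such that, if $\mu\ge C_0$, $\Omega\ge C_0\mu$ and $0<A_0\Omega\le b_0$, then every periodic solution of (1) has two positive multipliers. In particular, no period doubling occurs.

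***Limiting oscillation.*** The comparison system is obtained by omitting $hx''$ from (2). Its outer and middle equations are

$$x'=r(p-x),\qquad \xi'=\kappa r(\xi-p). \tag{6}$$

A jump from $\xi$ to the side $\sigma=\pm1$ lands at $\sigma+(\sigma-\xi)/\kappa$. The outer equation has the periodic solution

$$q_0=br(r\cos t+\sin t)/(1+r^2).$$

Take $b=X$ and $r=r_m$. Let $x_\pm$ be the outer solutions with $x_+(0)=X$ and $x_-(2\pi m)=-1$, and let $\xi(-\theta)=1$.

**Lemma.** The following hold uniformly in $m$, and in $\kappa$ from a compact subset of $(1,\infty)$.

(i) One has $r\asymp1/m$ and $x_+(2\pi m-\theta)=1$. For fixed $\psi_0>0$, one has $x_+-1\gtrsim r$ when $t\le2\pi m-\theta-\psi_0$, and $-x_--1\gtrsim r$ when $t\le2\pi m-\psi_0$.

(ii) There is $\theta_1$ with $x_-(\theta_1)=-1-(1+\xi(\theta_1))/\kappa$. The numbers $\theta+\theta_1$, $\theta-\theta_1$ and $1+\xi(\theta_1)$ are all $\gtrsim1$.

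Thus a canard runs from $-\theta$ to $\theta_1$ and jumps to $x_-$. At $t=2\pi m$ the motion jumps from $-1$ to $X$, and at $4\pi m-\theta$ it is back at the start of the canard.

*Proof.* Since $\kappa>1$, we have $c>1/3$, $X<3$ and $\theta<2\pi/5$. Put $F=e^{r(2\pi m-\theta)}=1/(c+sr)$, so that $1<F<X$. From (3),

$$\frac{1-c}{2\pi m-\theta+s}\le r<\frac{\ln X}{2\pi m-\theta}.$$

The two outer solutions are

$$x_+=q_0+\frac{Xe^{-rt}}{1+r^2},\qquad x_-=q_0-X\,\frac{c+(1+c)r^2}{1+r^2}\,e^{r(2\pi m-t)} .$$

Hence (3) gives $x_+(2\pi m-\theta)=1$.

Let $t_e$ be the final time, which is $2\pi m-\theta$ for $\sigma=+$ and $2\pi m$ for $\sigma=-$. The integral of $1-\sigma p$ over $[t_e-\psi,t_e]$ equals, respectively,

$$\psi+X\bigl(s-\sin(\theta+\psi)\bigr)\qquad\text{and}\qquad\psi+X\sin\psi .$$

Both are positive for $\psi>0$. Indeed, the first has its local minima at $\psi=2\pi j$, with values $2\pi j$, and for the second it suffices that $X<\pi$. Integration by parts now gives

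$$\sigma x_\sigma(t)-1=r\int_t^{t_e}e^{r(\varphi-t)}(1-\sigma p)\,d\varphi\ \ge\ r\int_t^{t_e}(1-\sigma p)\,d\varphi . \tag{7}$$

This proves (i).

For (ii), put $Z=[-x_--1-(1+\xi)/\kappa]/r$. Its derivative $Z'=x_--\xi$ is bounded on $[-\theta,\theta]$. At the left end,

$$r(1+r^2)Z(-\theta)=XF\Bigl[e^{2r\theta}\bigl(c+(1+c)r^2\bigr)-(c+sr)\bigl(1-sr+(1+c)r^2\bigr)\Bigr].$$

Since $e^{2r\theta}\ge1+2sr$, the bracket is at least $rs(3c-1)$. So $Z(-\theta)\gtrsim1$.

At the right end, $-x_-(\theta)-X=-rXFs(1+c)$, and

$$1-\xi(\theta)=\kappa r\int_{-\theta}^{\theta}e^{\kappa r(\theta-\varphi)}(p-1)\,d\varphi\le2\kappa rXs(1-c)e^{2\kappa r\theta}.$$

Because $4\theta<2\pi m-\theta$, we have $e^{2\kappa r\theta}\le F^{\kappa/2}\le F\max(1,\kappa/2)$. For $\kappa>2$ the last step uses $\ln F<2/\kappa$ and $1-2/\kappa\le\ln(\kappa/2)$. Since $1+c=(\kappa+1)(1-c)$, it follows that

$$Z(\theta)\le-Xs(1-c)\min(\kappa-1,1).$$

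Therefore $Z$ has a zero $\theta_1$ at a distance $\gtrsim1$ from both ends. By (7), $1+\xi(\theta_1)\ge\kappa r(2\pi m-\theta-3)\gtrsim1$. ∎

***Passage through the zones.*** Return to the exact equation (2). Denote its characteristic exponents by $-r,-\beta$ in the outer zones and by $a,\gamma$ in the middle zone. Up to factors $1+O(\mu^{-2})$,

$$r=1/(\kappa h\mu^2),\qquad a=\kappa r,\qquad \gamma=1/h,\qquad \beta=\kappa/h .$$

Their ratios depend only on $\mu$ and $\kappa$. Let $P_o,P_i,q$ be the periodic solutions of

$$P_o+P_o'/\beta=p,\qquad P_i-P_i'/\gamma=p,\qquad q'+rq=rP_o,$$

and define

$$w=\frac{x'}r+x-P_o,\qquad Y=x'-a(x-P_i),\qquad I=e^{rt}\Bigl(x-q+\frac{rw}{\beta-r}\Bigr).$$

Factoring (2) in each zone gives, with $\chi=(1+\kappa)/\sqrt{\kappa^2-4/\mu^2}$,

$$w'=-\beta w,\quad I'=0\quad(|x|>1);\qquad Y'=\gamma Y,\quad I'=\chi e^{rt}x'\quad(|x|<1). \tag{8}$$

Suppose that a solution enters the middle zone at $x=\sigma$, at time $t$, with a given value $w$. At that moment $I=\Psi_\sigma$ and $Y=(r+a)z_\sigma$, where

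$$\Psi_\sigma(t,w)=e^{rt}\Bigl(\sigma-q+\frac{rw}{\beta-r}\Bigr),\qquad z_\sigma(t,w)=\frac{rw+rP_o+aP_i}{r+a}-\sigma .$$

Define the lag $\lambda$ by $e^{\gamma\lambda}=(\gamma-a)/(r+a)$. In the middle zone,

$$x(\varphi)=\xi(\varphi)+z_\sigma e^{\gamma(\varphi-t-\lambda)},\qquad \xi'=a(\xi-P_i),\qquad \xi(t)=\sigma-e^{-\gamma\lambda}z_\sigma . \tag{9}$$

This solution equals $-\sigma$ at time $\hat t+\lambda$ if

$$z_\sigma e^{\gamma(\hat t-t)}=-(\sigma+\hat\xi),\qquad \hat\xi=\xi(\hat t+\lambda). \tag{10}$$

On arrival, $w$ takes the value

$$w_{\rm arr}=-\frac{\gamma-a}{r}(\sigma+\hat\xi)-\frac ar(\sigma+P_i)-(\sigma+P_o).$$

Integrating (8) by parts and using (9) and (10) gives the value of $I$ on arrival:

$$\Phi_\sigma(t,\hat t,w)=\Psi_\sigma-\chi\Bigl[2\sigma e^{r(\hat t+\lambda)}+r\!\int_t^{\hat t+\lambda}\!e^{r\varphi}(\xi-\sigma)\,d\varphi\Bigr]+\frac{\chi r}{\gamma+r}\Bigl[e^{r(\hat t+\lambda)}(\sigma+\hat\xi)+e^{rt-\gamma\lambda}z_\sigma\Bigr].$$

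This formula contains no large exponentials. It is taken as the definition of $\Phi_\sigma$ for independent $t,\hat t,w$.

For large $m$ the lag may cover many periods of the force, so it cannot be neglected. However, $r\lambda=O(\mu^{-2}\ln\mu)$ does not depend on the force, and the lag can be absorbed into the slope. Define $\tilde\kappa$ by

$$1+1/\tilde\kappa=\chi e^{r\lambda},\qquad\text{so that}\qquad\tilde\kappa=\kappa+O(\mu^{-2}\ln\mu).$$

For the rest of the proof of Theorem 1, system (6), the Lemma and the numbers $X,\theta,c,s,\theta_1,r_m$ refer to $\tilde\kappa$. Differentiating (3) shows that this changes $X$ and $r_m$ by relative amounts $O(\mu^{-2}\ln\mu)$, which (5) allows.

Put $T=1/r$, which is proportional to $\Omega$, and $\eta=(m+\ln\mu)/\mu^2$. The number $\eta$ is small when $\eta_0$ is small. Let $b,T,w$ range over small complex discs of fixed radius about $X,1/r_m,0$, and let $t,\hat t$ be bounded and complex. Then

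$$|r|\asymp1/m,\qquad |h|\asymp m/\mu^2,\qquad \mu^{-2}=O(r\eta),\qquad \operatorname{Im}\lambda=O(1).$$

Let $\xi_0$ solve the middle equation (6) with $\xi_0(t)=\sigma$. At bounded times, $\xi-\xi_0$ and $q-q_0$ are $O(r\eta)$. Between $\hat t$ and $\hat t+\lambda$ the function $\xi$ changes by $O(r\lambda)$. Hence $\hat\xi=\xi_0(\hat t)+O(\eta)$, and this part of the integral contributes $O(r\lambda(r+r\lambda))=O(r\eta)$ to $\Phi_\sigma$. Thus

$$\Phi_\sigma=\Psi_\sigma-(1+1/\tilde\kappa)\Bigl[2\sigma e^{r\hat t}+r\int_t^{\hat t}e^{r\varphi}(\xi_0-\sigma)\,d\varphi\Bigr]+O(r\eta).$$

Comparing the leading terms at $\hat t=t$, and their derivatives in $\hat t$, gives

$$\Psi_\sigma=e^{rt}\bigl(\sigma-q_0(t)\bigr)+O(r\eta),\qquad \Phi_\sigma=e^{r\hat t}\Bigl[-\sigma-\frac{\sigma+\xi_0(\hat t)}{\tilde\kappa}-q_0(\hat t)\Bigr]+O(r\eta). \tag{11}$$

This is the jump rule of the comparison system, with holomorphic remainders bounded uniformly in $m$.

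***Return map.*** Consider a trajectory that leaves $x=1$ at $t_0$ and reaches $x=-1$ at $t_1+\lambda$. It leaves $x=-1$ at $2\pi m+t_2$, reaches $x=1$ at $2\pi m+t_3+\lambda$, and leaves again at $4\pi m+\bar t_0$. Let $w_0,w_2,\bar w_0$ be the values of $w$ at the three departures, and put $Q=e^{2\pi mr}$. By (8) and (10), the matching conditions are

$$z_+(t_0,w_0)=-\bigl(1+\xi(t_1+\lambda)\bigr)e^{-\gamma(t_1-t_0)}, \tag{12}$$

$$\Phi_+(t_0,t_1,w_0)=Q\Psi_-(t_2,w_2), \tag{13}$$

$$z_-(t_2,w_2)\,e^{\gamma(t_3-t_2)}=1-\xi(t_3+\lambda), \tag{14}$$

$$\Phi_-(t_2,t_3,w_2)=Q\Psi_+(\bar t_0,\bar w_0), \tag{15}$$

$$w_2=w_{\rm arr}e^{-\beta(2\pi m+t_2-t_1-\lambda)},\qquad \bar w_0=w_{\rm arr}e^{-\beta(2\pi m+\bar t_0-t_3-\lambda)}. \tag{16}$$

Each $\xi$ and $w_{\rm arr}$ belongs to the corresponding crossing. The times $t_0,t_1,t_2,t_3,\bar t_0$ range over small fixed discs about $-\theta,\theta_1,0,0,-\theta$.

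Divide (13) and (15) by $r$ and insert (11). By the Lemma, the leading equations hold at the centres of the discs. Their first derivatives are bounded uniformly in $m$, because $q_0$ and $\xi_0-\sigma$ are $O(r)$, $\partial_T=-r^2\partial_r$, and $\partial_rQ=O(m)$. The remainders are $O(\eta)$. Cauchy's estimates and the implicit function theorem therefore apply with uniform constants on smaller fixed discs. All solutions obtained below are real for real data.

*Step 1: the cubic point.* In (14), $z_-$ is close to $X+1$ and the right side is close to $2$. Taking logarithms gives a contraction for $t_3$, with solution $t_3=t_2+O(h)$. Also, $z_+(t,0)=p-1+O(h)$ has a simple zero $t_*(b,T)$ near $-\theta$. Define

$$g(t_2;b,T)=\bigl[\Phi_-(t_2,t_3,0)-Q\Psi_+(t_*,0)\bigr]/r .$$

By (11), $g=g_0+O(\eta)$, where

$$rg_0(t)=e^{rt}\bigl(X-q_0(t)\bigr)-Qe^{rt_b}\bigl(1-q_0(t_b)\bigr),\qquad t_b=-\arccos(1/b).$$

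Direct calculation gives

$$\partial_tg_0=e^{rt}(X-b\cos t),\qquad rg_0\big|_{t=0,\,b=X}=X\,\frac{1-e^{r(2\pi m-\theta)}(c+sr)}{1+r^2}.$$

At $(T,b,t)=(1/r_m,X,0)$, therefore,

$$g_0=\partial_tg_0=\partial_t^2g_0=0,\qquad \partial_t^3g_0=X,\qquad \partial_Tg_0\ge\frac{Xr(2\pi m-\theta)}{1+r^2}\gtrsim1 .$$

The Jacobian determinant of $(g_0,\partial_tg_0,\partial_t^2g_0)$ with respect to $(T,b,t)$ is $-X\partial_Tg_0$. Hence $g=\partial_tg=\partial_t^2g=0$ at a real point $(T_c,b_c,t_2^c)$ within $O(\eta)$ of $(1/r_m,X,0)$. There $g_3=\partial_t^3g/6$ is positive and $\asymp1$. Moreover,

$$\nu_1=g(t_2^c;b,T),\qquad \nu_2=\partial_tg(t_2^c;b,T)$$

are uniformly nondegenerate coordinates near $(b_c,T_c)$.

*Step 2: the length of the canard.* To leading order, the left side of (13), divided by $r$, has $t_1$-derivative $-(1+1/\tilde\kappa)e^{rt_1}(1+\xi_0)$. The right side has $t_2$-derivative $-Qe^{rt_2}(1+p)$. By the Lemma, both are negative and bounded away from zero. So (13) determines $t_2$, and $\partial t_2/\partial t_1$ is positive and $\asymp1$.

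At the parameters $(b_c,T_c)$, take $t_0=t_*$ and $w_0=w_2=0$, and choose $t_1^c=\theta_1+O(\eta)$ so that $t_2=t_2^c$. Call this the central point. Define there

$$D=\partial t_2/\partial t_1,\qquad \Delta=t_1^c-t_*,\qquad E=e^{-\gamma\Delta}.$$

The Lemma gives $\Delta\gtrsim1$ and $\Delta<2\theta$.

*Step 3: the scales.* At $t_*$ we have $rP_o+aP_i=r+a$. Also, $P_i-P_o=(1/\gamma+1/\beta)p'+O(h^2)$, and $p'(t_*)$ is close to $Xs>0$. For real parameters it follows that

$$1-P_o(t_*)\asymp h,\qquad P_i(t_*)-1\asymp h, \tag{17}$$

and both are positive. At the central point define the positive constants

$$H=\frac Qr\,\partial_t\Psi_+=Qe^{rt_*}\bigl(1-P_o(t_*)\bigr),\qquad K=\frac{H\bigl(1+\xi(t_1^c+\lambda)\bigr)E}{\partial_tz_+},\qquad \ell^2=\frac{\gamma K}{g_3D}.$$

Then $H\asymp h$, $\ell^2\asymp E$ and $K\asymp h\ell^2$. In particular, $\ell$ is smaller than any power of $h$. Set

$$\nu_1=-K+g_3\ell^3M_1,\qquad \nu_2=g_3\ell^2M_2,\qquad t_1=t_1^c+\ell u/D .$$

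Let $M_1,M_2,u$ be complex and bounded, and let $|w_0|,|w_2|,|\bar w_0|\le\ell^4$. The bounds are chosen large enough for the coordinates to cover the polydisc of radius $N$ and its image. The parameters stay within $O(\ell^2)$ of $(b_c,T_c)$, which proves (5).

*Step 4: the normal form.* Solving (12) by contraction gives

$$t_0-t_*=-\frac KH\Bigl(1-\frac{\gamma\ell u}{D}+O(\ell)\Bigr). \tag{18}$$

Since $\gamma$ is large, $(u,w_0)$ can replace $(t_0,w_0)$ as coordinates on the section. Step 2 gives $t_2=t_2^c+\ell u+O(\ell^2)$.

Equation (15) reads $g(t_2)=H(\bar t_0-t_*)+O(\ell^4)$. Expand $g$, noting that $\partial_t^2g(t_2^c)=O(\ell^2)$, and apply (18) to $\bar t_0$. The result is

$$-K+g_3\ell^3(M_1+M_2u+u^3)=-K+g_3\ell^3\bar u+O(h\ell^3).$$

Hence $\bar u=M_1+M_2u+u^3+O(h)$.

Next consider (16). We have $w_{\rm arr}=O(m/h)$ and $\lambda=o(m)$, so both durations in the exponents are at least $2\pi-\theta+(m-1)-o(1)$. The right sides of (16) are therefore

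$$O\bigl(h^{-1}e^{-\beta(2\pi-\theta-o(1))}\bigr)=o(\ell^4).$$

The last equality holds because $\beta>\gamma$ and $2\Delta<4\theta<2\pi-\theta$, with a fixed margin. Each equation (16) thus maps the disc $|w|\le\ell^4$ holomorphically into a much smaller disc. It is a contraction, and determines $w_2$ and then $\bar w_0$.

Now take the logarithm of the second equation (16). The terms $\ln w_{\rm arr}$ and $\beta(2\pi m+\bar t_0-\lambda)$ vary by $O(\ell)$, while $t_3=\mathrm{const}+\ell(u+O(h))$. With $\beta_c$ the central value of $\beta$, this gives

$$\bar w_0=w_c\exp\bigl[\beta_c\ell\,(u+O(h))\bigr],\qquad 0<w_c=o(\ell^4).$$

Define $v$ by $w_0=w_ce^{\beta_c\ell v}$. Then $\bar v=u+O(h)$. Replacing the coordinate $u$ by the function $\bar v(u,v)$ gives exactly the form (4).

*Step 5: absence of other switchings.* It remains to check that, for real data, each piece stays in its own zone.

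On the crossing from $1$ to $-1$ we have $Y<0$ and $x'=Y+a(x-P_i)$. The function $P_i=p+O(h)$ increases near $-\theta$, so (17) and (18) give $P_i>1$ on $[t_0,(\theta_1+\theta)/2]$. After this interval, $|Y|\asymp ae^{\gamma(t-t_1)}\gg a$. Thus $x$ decreases throughout.

On the opposite crossing, initially $x'=r(w_2+1+P_o)>0$, and $Y\gtrsim a$. Therefore $x''=\gamma Y+a(x'-P_i')>0$, and $x$ increases throughout.

On the outer piece of sign $\sigma$,

$$\bigl(e^{rt}(\sigma x-1)\bigr)'=re^{rt}(\sigma w+\sigma P_o-1).$$

This is negative on a short final interval of fixed length, because $w$ is exponentially small there and $1-\sigma P_o\gtrsim h$. For $\sigma=+$ the last inequality follows from (17) and the growth of $P_o$ near $-\theta$. Hence $\sigma x>1$ on that interval until the departure.

Before that interval, use $x_s=q+Ie^{-rt}=x+rw/(\beta-r)$. By (11), it differs from the corresponding translate of $x_\sigma$ by $O(r\eta)$. The Lemma gives $\sigma x_s-1\gtrsim r$, while $x_s'=O(r)$. Since $\beta$ is large, $(\sigma x_s-1)e^{\beta t}$ increases. It differs by a constant from $(\sigma x-1)e^{\beta t}$, which vanishes on arrival. So $\sigma x>1$ here too, and Theorem 1 is proved. ∎

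***Structure of the tongues.*** For large $N$ and small $R$, the map (4) has a fixed point throughout the window. The window therefore lies in the tongue $(1:2m)$.

First put $R=0$. For an orbit $\{u,v\}$ of period two, write $S=u+v$ and $\delta=(u-v)^2>0$. Subtracting and adding its two equations gives $uv=S^2+M_2+1$. With $\Lambda=(M_2+3u^2)(M_2+3v^2)$ the multiplier, one then finds

$$M_1=S^3+(M_2+2)S,\qquad \delta=-3S^2-4M_2-4,\qquad \Lambda=1-\delta\,(3S^2+M_2+2).$$

These orbits form a regular surface with coordinates $(S,M_2)$. The first formula is the normal form of a cusp at $(M_1,M_2)=(0,-2)$. The third shows that the two outer sheets are stable near the cusp.

The flip condition $\Lambda=-1$ is equivalent to

$$3M_2=-2-\delta-2/\delta,\qquad 9S^2=\delta-4+8/\delta .$$

The last expression is always positive, so there are two disjoint flip curves on the surface, with $S>0$ and $S<0$. Their projections are mirror images in the axis $M_1=0$. They meet this axis at $M_2=-\sqrt5$, where $\delta=2+\sqrt5$ and $S^2=1/\delta$. At this point

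$$\frac{dM_2}{d\delta}=-\frac{1-2\delta^{-2}}3\ne0,\qquad S\,\frac{dM_1}{d\delta}=-\frac{2(1+\delta^{-2})}{9\delta}\ne0,$$

so the projections cross transversally.

The Schwarzian derivative of the cubic is $(6M_2-36u^2)/(M_2+3u^2)^2$, which is negative for $M_2<0$. Hence the flips are nondegenerate and supercritical. A nondegenerate cusp, compact arcs of such flips and a transverse crossing all persist under small analytic perturbations, and the second multiplier stays near zero. This proves Theorem 2(a).

For the other parts, take a large $u_0$ and put

$$M_2=-3u_0^2,\qquad \alpha=3u_0(M_1-2u_0^3-u_0),\qquad u=u_0+\frac U{3u_0},\qquad v=u_0+\frac V{3u_0}.$$

Then (4) becomes

$$\bar U=\alpha+U^2+\frac{U^3}{9u_0^2}+3u_0R,\qquad \bar V=U. \tag{19}$$

Choose first $u_0$, then $N$, then $\eta_1$. In this way (19) is made as close as desired to $(\alpha+U^2,U)$ on any prescribed complex polydisc. The arcs in Theorem 2 are obtained by varying $\alpha$.

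Two known results now apply. First, the doubling renormalization of analytic Hénon-like maps has a hyperbolic fixed point, whose unstable manifold is that of the one-dimensional theory [16,17]. The quadratic family crosses its stable manifold transversally [18]. Consequently, every sufficiently small real analytic perturbation $(\alpha+U^2+e(U,V,\alpha),U)$ has a complete cascade with the Feigenbaum ratio. This gives (b).

Second, every family sufficiently $C^2$-close to $(\alpha+U^2,0)$ on $[-3,3]^3$ has a hyperbolic physical SRB measure for a set of $\alpha$ of positive Lebesgue measure [19]. Multiplying $V$ by a small fixed constant brings (19) into this class. Every iterate is one oscillation in $2m$ periods, and the departure phase stays in a bounded interval, so the mean frequency is $\Omega/2m$. This gives (c). ∎

***High frequencies.*** To prove Theorem 3, let $o(1)$ refer to $C_0\to\infty$. The exact relations (8)–(10) remain valid. Since $|P_o|\le b\beta$, $|P_i|\le b\gamma$ and $h\ge C_0$, both functions are $o(1)$. Also, $a\lambda=o(1)$.

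A periodic solution confined to $|x|\le1$ has the real Floquet exponents $a$ and $\gamma$, so its multipliers are positive. Any other periodic solution may be assumed, by symmetry, to enter $x>1$. Its mean is zero by (2), so it later becomes negative.

On every entry into $x>1$ we have $w>0$, and $w$ keeps its sign there. At the last moment with $x=1$ before $x$ becomes negative, therefore, $-r(1+o(1))\le x'\le0$. Hence $-z_+\asymp1$. By (9), the solution reaches $-1$ after a time $\lambda+O(1/\gamma)$, with $\hat\xi=1+o(1)$.

On arrival, $w=O(\mu^2)$ and $x_s=-X+o(1)$. Since $x_s'=O(r)$, the argument at the end of Step 5 shows that the solution stays in $x<-1$ for a time $\gtrsim1/r$. As $\beta/r\asymp\mu^2$, it leaves with $w=o(1)$.

A departure with $w=o(1)$ has $z_\sigma=-\sigma+o(1)$. The crossing that follows is monotone, because

$$\sigma x'\le-(r+a)(1-o(1))+a(1+o(1))<0.$$

By (10), its duration $t_f$ satisfies $e^{\gamma(t_f-\lambda)}=2+o(1)$. By induction and periodicity, every crossing has this form.

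The variation $\zeta$ of $y$ in (1) is continuously differentiable and satisfies $h\zeta''+d(x)\zeta'+\zeta/(h\mu^2)=0$. Write $\zeta=\zeta_1+\zeta_2$ and $\zeta'=-r\zeta_1-\beta\zeta_2$. In these coordinates a crossing has a matrix with entries $O(\mu^2)$, whose first diagonal entry is

$$\frac{(\gamma+r)(\beta+a)e^{at_f}-(a+r)(\beta+\gamma)e^{\gamma t_f}}{(\gamma-a)(\beta-r)}=-X+o(1).$$

An outer stay multiplies $\zeta_1$ and $\zeta_2$ by positive numbers, and the second is smaller by a factor exponentially small in $\mu^2$. A crossing followed by a stay thus maps the cone $|\zeta_2|\le\mu^{-3}\zeta_1$ into its negative. A period contains an even number of crossings, so the monodromy matrix preserves the cone and has a positive eigenvalue. Its determinant is positive, so the other eigenvalue is positive as well. ∎

***Conclusion.*** The structures observed in two tongues in [10] have been proved to occur in every even tongue $(1:2m)$ with $m\le\eta_1\mu^2$, for every characteristic with $\kappa>1$. They are organized by one oscillation, in which a jump lands at a cubic tangency and the opposite jump is delayed by a canard. Formula (5) locates them near the hyperbola $A_0\Omega=1+2/\kappa$. In the coordinates $(\nu_1,\nu_2)$ the windows have sides of orders $\ell^3$ and $\ell^2$, where $\ln(1/\ell)\asymp\mu^2/m$. At bounded $A_0\Omega$, period doubling ceases once $\Omega/\mu$ is large.

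The theorems apply to the nonlinear element of [10] with a sufficiently large ratio $C/L$. The constants have not been evaluated, so the experimental value $\mu\approx1.64$ is not certified. The stable regimes found here have not been followed down to zero amplitude, and other attractors may coexist with them. Whether the odd tongues contain crossroad areas is not decided here.

---

[1] B. van der Pol and J. van der Mark, Nature **120**, 363 (1927).

[2] M. L. Cartwright and J. E. Littlewood, J. London Math. Soc. **20**, 180 (1945).

[3] N. Levinson, Ann. Math. **50**, 127 (1949).

[4] M. Levi, Mem. Amer. Math. Soc. **32**, No. 244 (1981).

[5] R. Haiduc, Nonlinearity **22**, 213 (2009).

[6] J. Guckenheimer, M. Wechselberger, and L.-S. Young, Nonlinearity **19**, 701 (2006).

[7] J. P. Carcassès, C. Mira, M. Bosch, C. Simó, and J. C. Tatjer, Int. J. Bifurc. Chaos **1**, 183 (1991).

[8] U. Parlitz and W. Lauterborn, Phys. Rev. A **36**, 1428 (1987).

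[9] R. Mettin, U. Parlitz, and W. Lauterborn, Int. J. Bifurc. Chaos **3**, 1529 (1993).

[10] E. S. Mchedlova and L. V. Krasichkov, arXiv:nlin/0305027 (2003).

[11] J. Guckenheimer, K. Hoffman, and W. Weckesser, SIAM J. Appl. Dyn. Syst. **2**, 1 (2003).

[12] K. Bold et al., SIAM J. Appl. Dyn. Syst. **2**, 570 (2003).

[13] J. Guckenheimer, K. Hoffman, and W. Weckesser, Int. J. Bifurc. Chaos **15**, 3411 (2005).

[14] S. V. Gonchenko, L. P. Shilnikov, and D. V. Turaev, Chaos **6**, 15 (1996); S. V. Gonchenko, C. Simó, and A. Vieiro, Nonlinearity **26**, 621 (2013).

[15] S. Kiriki and T. Soma, arXiv:0803.2916 (2008).

[16] P. Collet, J.-P. Eckmann, and H. Koch, J. Stat. Phys. **25**, 1 (1981).

[17] A. de Carvalho, M. Lyubich, and M. Martens, J. Stat. Phys. **121**, 611 (2005); arXiv:math/0508477.

[18] M. Lyubich, Ann. Math. **149**, 319 (1999).

[19] P. Berger, *Abundance of non-uniformly hyperbolic Hénon-like endomorphisms*, Astérisque **410** (2019); arXiv:0903.1473.
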